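\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Real}{Re}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
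\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\Tm}{\mathrm{T}_m}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\del}{\partial}

\begin{document}

\title{\bf Single commutators and traces on the noncommutative torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which classical pseudodifferential operators on a noncommutative torus are commutators. If the deformation matrix has an irrational entry, an operator of integer (resp.\ non--integer) order is a single commutator exactly when its noncommutative residue (resp.\ canonical trace) vanishes. There is no smoothing remainder and no Diophantine condition. Consequently these two functionals are the only traces on any linear space of classical operators, without continuity or vanishing assumptions. This sharpens the classification of L\'evy, Neira Jim\'enez and Paycha, as well as Ponge's decompositions into sums of commutators. Rational non--integral deformation matrices are also covered, except for some smoothing perturbations of scalars in dimension at least three.
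\end{abstract}

\tableofcontents

\section{Introduction}

Classical pseudodifferential operators on a closed manifold carry two remarkable traces. The noncommutative residue of Wodzicki and Guillemin \cite{W,Gu} lives on integer orders, and the canonical trace of Kontsevich and Vishik \cite{KV} on non--integer orders. On a connected manifold of dimension at least two, each is unique up to a factor \cite{W,MSS}, because every operator in its kernel is a finite sum of commutators. Lesch and Neira Jim\'enez \cite{LN} refined these results for operators of fixed order.

The noncommutative torus $\A_\theta$ has a pseudodifferential calculus of its own, due to Connes \cite{C} and developed in detail in \cite{HLP}. Fathizadeh and Wong \cite{FW} introduced a residue $\Res$ in dimension two. L\'evy, Neira Jim\'enez and Paycha \cite{LNP} constructed $\Res$ and the canonical trace $\TR$ in all dimensions. Their main result, \cite[Theorem 6.6]{LNP}, classifies the traces on the space $\Psi^m$ of operators of order $m$ which are either exotic (zero on operators of order less than $-n$) or $\mathcal L^1$--continuous. Ponge \cite{Po} removed these assumptions for the set of all operators of integer order and for the set of all operators of non--integer order. He did so by proving that $\Res$ and $\TR$ are the only obstructions to being a \emph{sum} of commutators.

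In \cite{LNP}, a trace on a set $S$ of operators is a linear form which vanishes on the commutators that happen to lie in $S$. A decomposition into a sum gives no direct information on such forms, since the summands need not lie in $S$. To classify the traces on an arbitrary $S$ one has to know the set of commutators itself.

The purpose of this article is to compute that set. Write $\Psi^{m+\Z}=\bigcup_{j\in\Z}\Psi^{m+j}$. Our main result (Theorem \ref{mainthm}) says that, for every $n\ge2$ and every $n\times n$ deformation matrix $\theta$ with at least one irrational entry,
\[
 \big\{[B,C]\ :\ B\in\Psi^\Z,\ C\in\Psi^{m+\Z}\big\}=
 \begin{cases}
 \ker\Res&\text{if } m\in\Z,\\
 \ker\TR\cap\Psi^{m+\Z}&\text{if } m\notin\Z.
 \end{cases}
\]
The sums of commutators in \cite{Po} can thus be shortened to one term. Equivalently, every trace on every linear subspace of $\Psi^{m+\Z}$ is a multiple of $\Res$, resp.\ $\TR$ (Corollary \ref{maincor}). The formula also holds for rational non--integral $\theta$, with one possible exception: when $n\ge3$ and $m\in\Z$, we do not decide whether a scalar plus a smoothing operator of non--zero trace is a commutator. The commutative torus is not covered.

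The model for such statements is Shoda's theorem that a traceless matrix is a commutator \cite{Sh}. Its best known infinite dimensional analogue is the Brown--Pearcy theorem \cite{BP}. Recently, single commutators have been characterised in II$_1$ factors by Wen, Fang and Yao \cite{WFY}, in a class of simple $C^*$--algebras by Cui and Ma \cite{CM}, and in the compact operators by Liu \cite{Liu}. These theorems concern bounded operators and do not produce pseudodifferential factors.

Our strategy follows the familiar proof for matrices: conjugate the given matrix so that its diagonal vanishes, then divide by differences of eigenvalues. The role of the diagonal matrix is played by a first order operator $X$, built from the Heisenberg modules and connections of \cite{C,R1}. Because these connections are curved, $\ad_X$ transports symbols along a fixed direction in $\R^n$. We use this to push the obstruction into a cone where the given operator is not scalar, and there we remove it by a unipotent conjugation. As in \cite{Gu,LNP,Po}, the residue enters as the obstruction to writing a homogeneous function as a divergence. A smoothing error remains, and a second conjugation removes it. Smoothing perturbations of scalars need a separate argument. It relies on Rieffel's classification of projective modules \cite{R2}, on the supersymmetric oscillator \cite{Wi}, and in one case on a random regularisation adapted from Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS}.

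The paper is organised in the following way. Section \ref{secprem} recalls the calculus and introduces $X$. Section \ref{secsymb} solves the commutator equation modulo traceless smoothing operators, and Section \ref{secdiag} disposes of the remainder. Section \ref{secscalar} treats smoothing perturbations of scalars. The classification results are stated in Section \ref{secmain}.

\section{Preliminaries on the noncommutative torus}
\label{secprem}

\subsection{Operators and traces}

Let $n\ge2$ and let $\theta$ be a real antisymmetric $n\times n$ matrix. We call $\theta$ \emph{integral} (resp.\ \emph{rational}) if all its entries are integers (resp.\ rational). The algebra $\A=\A_\theta$ consists of the series $\sum_{k\in\Z^n}a_kU_k$ with rapidly decreasing coefficients, where $U_kU_l=e^{-\pi i\langle k,\theta l\rangle}U_{k+l}$. It has the trace $\tr(\sum a_kU_k)=a_0$ and the derivations $\delta_jU_k=k_jU_k$. An element of $\A$ acts on $\A$ by left multiplication. We set $\Lambda=(1+\sum\delta_j^2)^{1/2}$ and denote by $\HH^r$ the associated Sobolev spaces.

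For $m\in\C$, the space $\Psi^m$, written $C\ell^m_\theta(\mathbb T^n)$ in \cite{LNP}, consists of the operators $\Op(\sigma):U_k\mapsto\sigma(k)U_k$, where $\sigma:\R^n\to\A$ is a classical symbol of order $m$. Orders are compared by their real parts. If $f$ is homogeneous, $\Op(f)$ is defined after cutting $f$ off near the origin. Supports of symbols, and their vanishing on a cone, always refer to the homogeneous components.

We use the following standard facts \cite{HLP}. The symbol of $\Op(\sigma)\Op(\sigma')$ has the expansion
\begin{equation}\label{product}
 \sum_\alpha\tfrac1{\alpha!}\,\del_\xi^\alpha\sigma\;\delta^\alpha\sigma'.
\end{equation}
The calculus is closed under adjoints and asymptotic sums, and $\Psi^m$ maps $\HH^{r+\Real m}$ to $\HH^r$. The smoothing operators $\Psi^{-\infty}$ are those with a rapidly decreasing matrix. An elliptic $Q\in\Psi^m$ such that $Q$ and $Q^*$ are injective has an inverse in $\Psi^{-m}$.

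If $Q\in\Psi^2$ is positive, invertible and elliptic with scalar principal symbol, then $Q^{-1/2}\in\Psi^{-1}$. Indeed \eqref{product} yields a positive invertible $L\in\Psi^1$ with $L^2-Q$ smoothing, and
\[
 Q^{-1/2}-L^{-1}=\tfrac2\pi\int_0^\infty(Q+t^2)^{-1}(L^2-Q)(L^2+t^2)^{-1}dt
\]
is smoothing. The statements on inverses also hold in a corner $e\Psi e$, where $e\in\A$ is a projection, as one sees by adding a positive elliptic operator on the complementary corner.

On $\Psi^{m+\Z}$ we put $\Tm=\Res$ if $m\in\Z$ and $\Tm=\TR$ otherwise. Recall that $\Res\Op(\sigma)=\int_{\Sbb^{n-1}}\tr(\sigma_{-n})$, that $\TR=\Tr$ on smoothing operators, and that $\Tm[B,C]=0$ for $B\in\Psi^\Z$ and $C\in\Psi^{m+\Z}$ \cite{LNP,Po}.

\begin{defn}\label{def:trace}
A \emph{commutator} in $\Psi^{m+\Z}$ is an operator $[B,C]$ with $B\in\Psi^\Z$ and $C\in\Psi^{m+\Z}$. A \emph{trace} on a linear subspace $S\subset\Psi^{m+\Z}$ is a linear form on $S$ vanishing on the commutators which belong to $S$.
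\end{defn}

Every trace in the sense of \cite[Section 5.1]{LNP} is a trace in this sense. By \emph{conjugation} we mean conjugation by an invertible element of the algebra $\Psi^\Z$. It preserves $\Tm$ and the set of commutators. We may also change the basis of $\Z^n$, or add an integral antisymmetric matrix to $\theta$, since this gives an isomorphic calculus.

\subsection{Two Heisenberg modules}

Suppose that $\theta_{12}\notin\Z$. Let $h_1\in(0,1)$ be congruent to $\theta_{12}$ modulo $\Z$ and let $h_2=h_1-1$. Let $\B\subset\A$ be the smooth two--torus generated by $U_{e_1}$ and $U_{e_2}$. For $i=1,2$ the formulae
\[
 (fU_{e_1})(y)=f(y+h_i),\qquad (fU_{e_2})(y)=e^{2\pi iy}f(y)
\]
make $\Sc(\R)$ a right $\B$--module. The next lemma is a form of the Powers--Rieffel construction \cite{R1}. We include a proof which allows $h_1$ to be rational.

\begin{lem}
The direct sum of these two modules is isomorphic to $\B$, by a map which is unitary for the $L^2$ inner products.
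\end{lem}

\begin{proof}
Let $0<3\e<\min|h_i|$. Choose a smooth real function $\alpha$ equal to $0$ on $(-\infty,-\e]$ and to $\pi/2$ on $[\e,\infty)$. Choose a smooth real $\phi$ equal to $0$ within distance $\e$ of $h_1$ and to $\pi$ within distance $\e$ of $1$. Put
\[
 g_1(y)=\sin\alpha(y)\cos\alpha(y-h_1),\qquad g_2(y)=e^{i\phi(y)}\sin\alpha(y-h_1)\cos\alpha(y-1).
\]
The module map $b\mapsto(g_1b,g_2b)$ sends $\sum_kU_{e_1}^kb_k(U_{e_2})$ to the pair of functions $\sum_kg_i(y+kh_i)b_k(e^{2\pi iy})$. For fixed $y\in[0,1)$ its matrix has rows $(i,j)$, columns $k$ and entries $g_i(y+j+kh_i)$. If $y+kh_1\equiv t\in[-\e,\e]$ modulo $\Z$, the columns $k,k+1$ form a block
$\bigl(\begin{smallmatrix}\sin\alpha(t)&\cos\alpha(t)\\-\cos\alpha(t)&\sin\alpha(t)\end{smallmatrix}\bigr)$.
The rest of the matrix consists of $1\times1$ blocks of modulus one, and no row is zero. Hence the map is unitary. Non--zero entries satisfy $|j+kh_i|\le3$, so the map and its adjoint preserve smoothness and rapid decay.
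\end{proof}

The projections $p_1,p_2$ onto the two summands commute with the right action, so they belong to $\B$. On the $i$--th summand put $\nabla_1=-y/h_i$ and $\nabla_2=(2\pi i)^{-1}\del_y$. These operators satisfy $\nabla_j(fb)=(\nabla_jf)b+f\delta_j(b)$. Therefore $\nabla_j=\delta_j+a_j$ with $a_j\in\B$, and we use this formula to define $\nabla_1,\nabla_2$ on $\A$. For $j\ge3$ let $\nabla_j=\delta_j$ and $a_j=0$. All $\nabla_j$ commute with $p_1$ and $p_2$, and
\[
 \Omega:=[\nabla_1,\nabla_2]=(2\pi ih_1)^{-1}p_1+(2\pi ih_2)^{-1}p_2
\]
is invertible. For an operator $A$ we write $A_{ij}=p_iAp_j$.

For $t\in\R^2$ we have $e^{it\cdot\nabla}=u_te^{it\cdot\delta}$, where $u_t=e^{it\cdot\nabla}(1)\in\B$ is unitary. As $e^{it\cdot\nabla}$ is a time--frequency shift on each $\Sc(\R)$, the map $t\mapsto u_t$ is smooth and grows polynomially in every seminorm. Moreover $e^{it\cdot\delta}(p_i)=u_t^*p_iu_t$. The ideal generated by $p_i$ thus contains Riemann sums converging to $\tr(p_i)1$, hence an invertible element, so that
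\begin{equation}\label{full}
 \B p_i\B=\B\qquad(i=1,2).
\end{equation}

\subsection{A differential operator of order one}

A real vector $\omega$ is \emph{Diophantine} if $|\omega\cdot l|\ge C^{-1}|l|^{-C}$ for some $C$ and all non--zero integer vectors $l$. Choose a Diophantine unit vector $(\omega_1,\omega_2)$ and a Diophantine vector $(\omega_0,\omega_3,\dots,\omega_n)$. Almost every choice will do, whatever $\theta$ is. Set
\[
 H=\omega_1\nabla_1+\omega_2\nabla_2,\qquad X=H+i\sum_{j\ge3}\omega_j\delta_j+i\omega_0p_2,\qquad v=(-\omega_2,\omega_1,0,\dots,0).
\]
Then $X$ is a linear combination of the $\delta_j$ plus an element $a_0\in\A$. It commutes with $p_1,p_2$, and $[X,\nabla_j]=v_j\Omega$. Consequently
\begin{equation}\label{curvature}
 \delta_j(a_0)=\ad_X(a_j)-v_j\Omega,\qquad [X,\Omega^{-1}\,v\cdot\nabla]=1 .
\end{equation}

Write $\A$ as the sum of the spaces $\B U_{k'}$ with $k'\in\{0\}^2\times\Z^{n-2}$. After a metaplectic transformation on each copy of $\Sc(\R)$, we obtain an identification
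\[
 \A=\Sc(\Sigma),\qquad \Sigma=\Sigma_1\sqcup\Sigma_2,\qquad \Sigma_i=\R\times\Z^{n-2},\qquad p_i\A=\Sc(\Sigma_i),
\]
in which $H$ is multiplication by the real coordinate $s$. The space $\HH^r$ becomes the Sobolev space defined by $s$, $\del_s$ and $k'$. Smoothing operators $R$ are those with a kernel in $\Sc(\Sigma\times\Sigma)$. We denote by $\diag R\in\Sc(\Sigma)$ the restriction of the kernel to the diagonal, so that $\Tr R=\int\diag R$.

\begin{lem}\label{lem:adX}
Let $\A^\circ=\{a\in\A:\tr(p_1a)=\tr(p_2a)=0\}$.

(i) The derivation $\ad_X$ restricts to a topological automorphism of $\A^\circ$, compatible with the four corners $p_i\A p_j$.

(ii) If $C\in p_i\Psi^mp_j$ with $i\ne j$, there is $Y\in\Psi^m$ such that $C-[X,Y]$ is smoothing and traceless.

(iii) If $R$ is smoothing and $\diag R=0$, then $R=[X,K]$ with $K$ smoothing.
\end{lem}

\begin{proof}
$(i)$ On $p_i\B U_{k'}p_j$ we have $\ad_X=\ad_H+i\kappa$, with $\kappa=\omega_0(i-j)+\sum_{l\ge3}\omega_lk'_l$. The group generated by $i\ad_H$ grows polynomially in each seminorm, uniformly in $k'$ up to a power of $\langle k'\rangle$. If $\kappa\ne0$, its Laplace transform therefore inverts $\ad_X$, with bounds polynomial in $\langle k'\rangle$ and $|\kappa|^{-1}$. By the Diophantine condition these inverses can be summed over $k'$.

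It remains to consider $p_i\B p_i$. Conjugation by $e^{it\cdot\nabla}$ is a smooth action of $\R^2$ on this algebra. It has the period lattice $2\pi h_i\Z^2$, because $e^{2\pi ih_i\nabla_1}$ and $e^{2\pi ih_i\nabla_2}$ are the right multiplications by $U_{e_2}^{-1}$ and $U_{e_1}$ on $p_i\B$. Its fixed points are the multiples of $p_i$, by irreducibility of the Schr\"odinger representation. On the Fourier mode $l\in\Z^2$ of this action, $\ad_X$ is multiplication by $(\omega_1l_1+\omega_2l_2)/h_i$. It is thus invertible on the traceless elements.

$(ii)$ If $f$ is the principal symbol of $C$, then $C-[X,p_i\Op(\ad_X^{-1}f)p_j]$ lies in $p_i\Psi^{m-1}p_j$. Iterate and sum asymptotically. The remainder is off--diagonal, hence traceless.

$(iii)$ On $\Sigma$, the operator $X$ is multiplication by $s$ plus an imaginary constant on each line. The constants of distinct lines are polynomially separated, so on a product of two distinct lines we may divide the kernel of $R$ by the difference of the values of $X$. On the square of a line, the kernel vanishes on the diagonal and can be divided by $s-s'$.
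\end{proof}

\section{Commutators modulo smoothing operators}
\label{secsymb}

In this section $\theta$ is not integral.

\subsection{Nondegenerate corners}

\begin{defn}
An operator $b\in p_1\Psi^{m+\Z}p_2$ is \emph{nondegenerate of degree $\nu$} on an open cone $\Gamma$ if its symbol has no component of degree higher than $\nu$ on $\Gamma$, and if its component $\beta$ of degree $\nu$ is such that
\[
 \beta(\xi),\ [\nabla_1,\beta(\xi)],\ \dots,\ [\nabla_n,\beta(\xi)]\in\A
\]
are linearly independent for every $\xi\in\Gamma$.
\end{defn}

\begin{prop}\label{prop:prepare}
Let $A\in\Psi^m$ with $A\notin\C+\Psi^{-\infty}$. One can choose the basis of $\Z^n$, the vector $v$ and a narrow open cone $\Gamma\ni v$, and replace $A$ by a conjugate in $\Psi^m$, so that:
\begin{enumerate}
\item for some $\nu_+$, the operator $A_{12}$ lies in $\Psi^{\nu_+}$ and is nondegenerate of degree $\nu_+$ on $\Gamma$;
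\item either $A_{12}$ is nondegenerate of some degree $\nu_-$ on $-\Gamma$, or the symbol of $A$ is a constant $c\in\C$ on $-\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
For a connected open cone $\Gamma$, let $\nu(\Gamma)$ be the highest degree in which the symbol of some $[A,B]$, with $B\in\Psi^0$, is not identically zero on $\Gamma$. Suppose that there is no such degree. Taking $B=\Lambda^{-1}$ and $B=\delta_j\Lambda^{-1}$ shows that the symbol of $A$ is scalar on $\Gamma$. Taking $B=U_{e_j}$ then shows, one component at a time, that it is constant on $\Gamma$.

In particular $\nu_+=\nu(\R^n\setminus0)$ exists. Choose a narrow convex open cone $\Gamma$ on which the component of degree $\nu_+$ of some $[A,B]$ is nowhere zero. Either the symbol of $A$ is constant on $-\Gamma$, or we can shrink $\Gamma$ so that the same nonvanishing holds on $-\Gamma$, with the degree $\nu_-=\nu(-\Gamma)$. These properties survive conjugation by invertible elements of $\Psi^0$.

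The lattice points of $\Gamma$ generate $\Z^n$, so $\Gamma$ contains a primitive vector $k$ with $\theta k\notin\Z^n$. Choose a basis with $e_2=k$ and $\theta_{12}\notin\Z$, and choose $v\in\Gamma$ close to the direction of $e_2$. Since $A_{12}=p_1[A,p_2]$, its symbol has no component of degree higher than $\nu_\pm$ on $\pm\Gamma$, and $A_{12}\in\Psi^{\nu_+}$.

Let $D(B)\in\A$ be the value at $v$ of the component of degree $\nu_+$ of $[A,B]$. This is a non--zero derivation on $\Psi^0$, where $\Psi^0$ acts on $\A$ through the principal symbol at $v$. By \eqref{full}, the corners $p_1\Psi^0p_2$ and $p_2\Psi^0p_1$ generate $\Psi^0$. Hence $D(N)\neq0$ for some $N$ in one of them, and we may take $N$ with symbol supported in $\Gamma$. We have $N^2=0$ and $(1-N)p_1(1+N)=p_1\pm N$. Replacing $A$ by $(1+N)A(1-N)$ if necessary, we may therefore assume that $D(p_1)\ne0$.

Now $[A,p_1]=A_{21}-A_{12}$. Suppose that the component of degree $\nu_+$ of $A_{12}$ vanishes at $v$. Then that of $A_{21}$ has a value $a\ne0$ there. Take $N\in p_1\Psi^0p_2$ with symbol supported in $\Gamma$ and principal symbol $a^*$ at $v$. The $(1,2)$ block of $(1+tN)A(1-tN)$ is a polynomial in $t$ with leading term $-t^2NA_{21}N$, and $a^*aa^*\neq0$. For suitable $t$, its component of degree $\nu_+$ is thus non--zero at $v$. These conjugations do not change the symbol on $-\Gamma$. If $\nu_-$ exists, we repeat the argument at $-v$.

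Finally let $\beta\neq0$ be the value so obtained at $v$ or at $-v$. Let $M\to\infty$ along integers for which $M\theta\to0$ modulo integral matrices. Then $\|[U_{Me_j},a]\|\to0$ for each $a\in\A$. The element $g=1+\frac1{2n}\sum_jp_1U_{Me_j}p_1$ is invertible, and conjugation by $g$ replaces $\beta$ by $g\beta$. In norm,
\[
 g\beta=\beta+\tfrac1{2n}\sum_jU_{Me_j}\beta+o(1),\qquad \tfrac1M[\nabla_j,g\beta]=\tfrac1{2n}U_{Me_j}\beta+o(1).
\]
The Gram matrix of $\beta,U_{Me_1}\beta,\dots,U_{Me_n}\beta$ in $\HH^0$ tends to $\tr(\beta^*\beta)$ times the identity. For large $M$ we obtain the required linear independence at $\pm v$, and hence on $\pm\Gamma$ after shrinking $\Gamma$.
\end{proof}

\subsection{The linear equation}

\begin{lem}\label{lem:transport}
Let $f$ be a smooth scalar function on $\R^n\setminus0$, homogeneous of degree $\mu$.

(i) We have $f=\del_vg+f'$, where $g$ is homogeneous of degree $\mu+1$ and $f'$ is supported in $\Gamma\cup-\Gamma$.

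(ii) If $\mu\ne-n$ or $\int_{\Sbb^{n-1}}f=0$, then $f=\dv F$ for a vector field $F$ homogeneous of degree $\mu+1$.

If $f$ vanishes near $-v$, then $g$ and $F$ can be chosen to vanish near $-v$, with $f'$ supported in $\Gamma$.
\end{lem}

\begin{proof}
$(i)$ For $\xi'\perp v$ set $g(\xi'+tv)=\chi(\xi'+tv)\int_0^tf(\xi'+sv)\,ds$. Here $\chi$ is homogeneous of degree zero, vanishes near $\pm v$, and $1-\chi$ is supported in $\Gamma\cup-\Gamma$. If $f$ vanishes near $-v$, integrate from $-\infty$ instead and cut off only near $v$.

$(ii)$ If $\mu\neq-n$, take $F=f\xi/(\mu+n)$. Otherwise write $f|_{\Sbb^{n-1}}$ as the divergence of a tangent field and extend that field homogeneously. As $\Sbb^{n-1}\setminus\{-v\}$ is connected, the field can be chosen to vanish near $-v$ if $f$ does.
\end{proof}

\begin{prop}\label{prop:linear}
Let $\Real m\ge0$ and let $C\in\Psi^m$ satisfy $\Tm(C)=0$. Let $b\in p_1\Psi^{\nu_+}p_2$, with $\nu_+\in m+\Z$, be nondegenerate of degree $\nu_+$ on $\Gamma$. Assume either that $b$ is nondegenerate of degree $\nu_-$ on $-\Gamma$, or that the symbol of $C$ vanishes on $-\Gamma$; in the latter case put $\nu_-=\nu_+$. Then
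\[
 C=[X,Y]+[b,N]+R,
\]
where $Y\in\Psi^{m+1}$, $N\in p_2\Psi^{m+1-\nu_-}p_1$, and $R$ is smoothing and traceless.
\end{prop}

\begin{proof}
Put $L(Y,N)=[X,Y]+[b,N]$. Let $f$ be an $\A$--valued homogeneous function of degree $\mu\in m+\Z$. We say that $f$ is \emph{reached} if it is the principal symbol of some $L(Y,N)\in\Psi^\mu$, where $Y\in\Psi^{\mu+1}$, $N=N_++N_-$, and $N_\pm\in p_2\Psi^{\mu+1-\nu_\pm}p_1$ has its symbol supported in $\pm\Gamma$. By \eqref{product}, for homogeneous $z$ the symbol of $[X,\Op(z)]$ begins with
\begin{equation}\label{Xz}
 \ad_Xz-\sum_j\del_{\xi_j}z\;\delta_j(a_0).
\end{equation}
Let $\beta$ denote the leading component of $b$ on $\pm\Gamma$. We make four observations.

\smallskip
(a) \emph{Functions with values in $\A^\circ$ are reached.} This follows from \eqref{Xz} and Lemma \ref{lem:adX}.

\smallskip
(b) \emph{If $g$ is scalar, then $(\del_vg)p_i$ is reached.} Take $z=gp_i\Omega^{-1}$. Then $\ad_Xz=0$, and by \eqref{curvature} the second term of \eqref{Xz} is $(\del_vg)p_i$ modulo $\A^\circ$.

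\smallskip
(c) \emph{If $f$ is supported in $\pm\Gamma$ and $\tr(f)=0$, then $f$ is reached.} Let $y=\tr(p_1f)\beta^*/\tr(\beta\beta^*)$ and $N=p_2\Op(y)p_1$. The principal symbol of $[b,N]$ is $[\beta,y]$, which equals $f$ modulo $\A^\circ$.

\smallskip
(d) \emph{If $F$ is a vector field of degree $\mu+1$ supported in $\pm\Gamma$, then some $f$ with $\tr(f)=\dv F$ is reached.} By nondegeneracy, a linear combination $y$ of the adjoints of $\beta$ and the $[\nabla_j,\beta]$ solves
\[
 \tr(y\beta)=0,\qquad \tr(y[\nabla_j,\beta])=-F_j\quad(1\le j\le n).
\]
It is smooth, $p_2\A p_1$--valued, and homogeneous of degree $\mu+1-\nu_\pm$. Since $[\beta,y]$ takes values in $\A^\circ$, we may put $z=-\ad_X^{-1}[\beta,y]$, $Y=\Op(z)$ and $N=p_2\Op(y)p_1$. The component of degree $\mu+1$ of $L(Y,N)$ vanishes. Let $f$ be the component of degree $\mu$. Pointwise commutators have trace zero, so \eqref{product} and \eqref{Xz} give
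\begin{align*}
 \tr(f)&=\sum_j\tr\big(\del_{\xi_j}\beta\,\delta_jy-\del_{\xi_j}y\,\delta_j\beta-\del_{\xi_j}z\,\delta_ja_0\big)\\
 &=-\sum_j\del_{\xi_j}\big(\tr(y\,\delta_j\beta)+\tr(z\,\delta_ja_0)\big).
\end{align*}
By \eqref{curvature}, $\tr(z\,\delta_ja_0)=-\tr((\ad_Xz)a_j)=\tr(y[a_j,\beta])$. Therefore
\begin{equation}\label{flux}
 \tr(y\,\delta_j\beta)+\tr(z\,\delta_ja_0)=\tr(y[\nabla_j,\beta])=-F_j,
\end{equation}
which proves (d).

\smallskip
Now let $f$ be arbitrary, subject to $\int_{\Sbb^{n-1}}\tr(f)=0$ if $\mu=-n$. By Lemma \ref{lem:transport}, $\tr(f)=\del_vg+\dv F$ with $F$ supported in $\Gamma\cup-\Gamma$. Using (b) and (d) we reduce to $\tr(f)=0$. Next write $\tr(p_1f)=\del_vg'+f'$ as in the lemma. By (b) and (c) we reduce to the case (a). Hence $f$ is reached.

None of the four constructions enlarges supports. So if $f$ vanishes near $-v$, we need only the cone $\Gamma$, and the symbols of $Y$ and $N$ vanish near $-v$.

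We can thus lower the order of $C$ one step at a time. In degree $-n$ the integral condition holds, because $C$ and all $L(Y,N)$ have zero residue. Asymptotic summation gives $C=L(Y,N)+R$ with $R$ smoothing. If $m\notin\Z$, then $\Tr R=\TR C=0$ and we are done.

Let $m\in\Z$. It suffices to find $Y,N$ of the allowed orders such that $L(Y,N)$ is smoothing with trace one. Take $F=\varphi(\xi)\xi$, where $\varphi$ is homogeneous of degree $-n$, supported in $\Gamma$, and $\int_{\Sbb^{n-1}}\varphi=1$. Then $\dv F=0$. Apply (d), remove the resulting term of degree $-n$ by (c), and remove the lower terms as above, using only $\Gamma$. The corrections are of lower order. We obtain a smoothing $L(Y,N)$ in which $Y$ and $N$ still have the principal symbols $z$ and $y$ of (d), of degrees $1-n$ and $1-n-\nu_+$.

Let $\psi\in C_c^\infty(\R^n)$ be radial and equal to one near $0$, and let $\psi_\rho=\Op(\psi(\cdot/\rho))$. Let $B,B'$ have orders adding up to $1-n$ and principal symbols $\sigma,\sigma'$. In terms of matrix entries,
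\[
 \Tr(\psi_\rho[B,B'])=\sum_{k,l}\Big(\psi\big(\tfrac{k+l}\rho\big)-\psi\big(\tfrac k\rho\big)\Big)B_{k+l,k}B'_{k,k+l}.
\]
The entries decrease rapidly in $l$. A Taylor expansion of $\psi$ turns the right hand side into a Riemann sum, whose limit as $\rho\to\infty$ is $\int\sum_j\del_{\xi_j}\psi\;\tr(\delta_j\sigma\,\sigma')\,d\xi$. Apply this to $(b,N)$ and to $(a_0,Y)$, noting that $X-a_0$ commutes with $\psi_\rho$. By \eqref{flux},
\[
 \Tr L(Y,N)=-\int_{\R^n}\nabla\psi\cdot F\,d\xi=\int_{\Sbb^{n-1}}\varphi=1.\qedhere
\]
\end{proof}

\section{Prescribing diagonals by conjugation}
\label{secdiag}

We write $\langle w,u\rangle=\int wu$ for the bilinear pairing, $A^t$ for the transpose, and $u\otimes w$ for the operator $\langle w,\cdot\rangle u$. Let $\G$ be the group of invertible operators $1+K$, where $K$ is smoothing of finite rank. For $G\in\G$ the operator $GAG^{-1}-A=[G-1,AG^{-1}]$ is smoothing and traceless. We shall use the following fact of finite dimensional linear algebra.

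\begin{quote}
$(*)$ Consider systems $(u_1,\dots,u_M;w_1,\dots,w_M)$ of Schwartz functions, with the $u_i$ linearly independent and the $w_i$ linearly independent. The group $\G$ acts transitively on the systems with given pairings $\langle w_i,u_j\rangle$.
\end{quote}

\begin{lem}\label{lem:factor}
Given finitely many Schwartz functions $f_i$ on a disjoint union of lines and circles indexed by a subset of a lattice, there is a positive Schwartz function $\phi$ such that all $f_i/\phi$ are Schwartz functions.
\end{lem}

\begin{proof}
Let $\rho=1+s^2+|k|^2$, where $k$ is the index and the term $s^2$ is omitted on circles. Choose $\e_j>0$ such that $j!\,\e_j$ decreases and every series $\sum_j\e_j\rho^jf_i$ converges in the Schwartz space. The function $\Phi(t)=\sum\e_jt^j$ grows faster than any polynomial and satisfies $0\le\Phi^{(l)}\le\Phi$ on $[0,\infty)$ for all $l$. Take $\phi=1/\Phi(\rho)$.
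\end{proof}

\begin{prop}\label{prop:diagonal}
Let $Z=Z_1\sqcup Z_2$, where $Z_1,Z_2$ are non--empty unions of lines of $\Sigma$. Let $A$ be a non--scalar operator on $\Sc(Z)$ such that $A$ and $A^t$ are continuous. Assume that the block $B$ of $A$ from $\Sc(Z_1)$ to $\Sc(Z_2)$ maps $\HH^l$ to $\HH^{l+2}$ for all $l\in\Z$. Then for every $r\in\Sc(Z)$ with $\int r=0$, there is $G\in\G$, with $G-1$ supported in $Z\times Z$, such that
\[
 \diag(GAG^{-1}-A)=r .
\]
\end{prop}

\begin{proof}
At any stage we may replace $A$ by $GAG^{-1}$ and $r$ by $r-\diag(GAG^{-1}-A)$. We write $r_i=r|_{Z_i}$.

\emph{Step 1.} As $A$ is not scalar, there are $u,w$ with $\langle w,u\rangle=0\ne\langle w,Au\rangle$. By $(*)$ we may assume that $u$ lives on $Z_1$ and $w$ on $Z_2$, so that $B\neq0$. The kernel of $B$ is continuous, because $B$ maps $\HH^{-1}$ to $\HH^1$. After multiplying $A$ and $r$ by a constant, there are compact intervals $I_i\subset Z_i$ with
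\begin{equation}\label{nearone}
 |B(s,t)-1|\le\tfrac14\qquad\text{on }I_2\times I_1 .
\end{equation}
Fix smooth non--negative functions $u_0,w_0$ of integral one, supported in $I_1,I_2$ respectively. Then $\kappa=\langle w_0,Bu_0\rangle\neq0$.

\emph{Step 2.} We arrange that $Bu_0$ and $B^tw_0$ are nowhere zero and divide $r_2$ and $r_1$ in the Schwartz space. Let $A_2$ be the diagonal block of $A$ on $Z_2$. By Lemma \ref{lem:factor} and \eqref{nearone}, there is a nowhere zero $u_1\in\Sc(Z_2)$ which equals $Bu_0$ on $I_2$ and divides both $r_2$ and $(Bu_0)(A_2^tw_0)$. Put $u=(u_1-Bu_0)/\kappa$ and conjugate by $1+u\otimes w_0$, whose inverse is $1-u\otimes w_0$.

This replaces $Bu_0$ by $u_1$. It does not change $B^tw_0$, $r_1$, or the kernel on $I_2\times I_1$. It changes $r_2$ by $-uA_2^tw_0$ plus a function supported in $I_2$, so the new $r_2$ is divisible by $u_1$. The transposed construction on $Z_1$ then makes $w_1=B^tw_0$ nowhere zero and a divisor of $r_1$, without affecting $u_1$, $r_2$ or \eqref{nearone}.

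\emph{Step 3.} Let $h=(h_1,h_2)\in\Sc(Z)$ with $h_1/w_1$ and $h_2/u_1$ Schwartz, and put
\[
 N=(h_1/w_1)\otimes w_0-u_0\otimes(h_2/u_1).
\]
This operator maps $\Sc(Z_2)$ to $\Sc(Z_1)$, so $N^2=0$. Conjugation by $1+N$ changes the diagonal blocks by $NB$ and $-BN$. It therefore changes the diagonal by $h-Qh$, where
\[
 Qh=\big(u_0\,B^t(h_2/u_1),\ w_0\,B(h_1/w_1)\big).
\]
We must solve $h-Qh=r$. The operator $Q$ exchanges the integrals over $Z_1$ and $Z_2$, and $Qh$ is supported in $I_1\cup I_2$. Subtracting $(1-Q)(r_1,0)$ from $r$, we may assume that $\int r_1=\int r_2=0$.

On $I_2\times I_1$ we have $|B(s,t)/u_1(s)-1|\le\frac23$ and $|B(s,t)/w_1(t)-1|\le\frac23$. Hence $Q$ has norm at most $\frac23$ on the functions in $L^1(I_1\cup I_2)$ with zero integral on each interval. The series $h'=\sum_{j\ge1}Q^jr$ converges in this space, and $h'=Qr+Qh'$. Since $L^1(I_1\cup I_2)\subset\HH^{-1}$ and $Q$ gains two derivatives, $h'$ is smooth. Thus $h=r+h'$ is a solution with the required divisibility.
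\end{proof}

\begin{thm}\label{thm:generic}
Let $\theta$ be non--integral and let $A\in\Psi^{m+\Z}$ satisfy $\Tm(A)=0$. Suppose that $A$ is not of the form $c+R$ with $c\in\C$, $R$ smoothing and $\Tr R\neq0$. Then $A$ is conjugate to $[X,Y]$, for a suitable choice of $X$ and some $Y\in\Psi^{m+\Z}$.
\end{thm}

\begin{proof}
Scalars lie in the range of $\ad_X$ by \eqref{curvature}. If $A=c+R$ with $R\ne0$ smoothing and traceless, Proposition \ref{prop:diagonal} conjugates $R$ to an operator with zero diagonal, and Lemma \ref{lem:adX} $(iii)$ applies.

Let now $A\notin\C+\Psi^{-\infty}$. We may assume that $A\in\Psi^m$ with $\Real m\ge0$, and that $A$ is as in Proposition \ref{prop:prepare}. In the first alternative of that proposition put $c=0$. In the second put $\nu_-=\nu_+$; here $c=0$ if $m\notin\Z$.

Conjugate $A$ by $p_1\Lambda^Lp_1+p_2$, where $L$ is a large integer. Then $A_{11}$ and $A_{22}$ remain of order $m$, and $A_{21}$ has order $m-L$. The block $b=A_{12}$ remains nondegenerate, now of degrees $\nu_\pm+L$. Proposition \ref{prop:linear} gives
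\[
 A_{11}+A_{22}-c=[X,Y]+[b,N]+R,\qquad N\in p_2\Psi^{m+1-\nu_--L}p_1,
\]
with $R$ smoothing and traceless.

The block diagonal part of $A'=(1+N)A(1-N)$ is $A_{11}+A_{22}-[b,N]$. By \eqref{curvature} and Lemma \ref{lem:adX} $(ii)$, it follows that $A'=[X,Y']+R'$ with $R'$ smoothing and traceless. Moreover
\[
 A'_{21}=A_{21}+NA_{11}-A_{22}N-NbN
\]
has order at most $C-L$, with $C$ independent of $L$. For large $L$ we can therefore apply Proposition \ref{prop:diagonal} to $A'$, with $Z_i=\Sigma_i$ and $r=-\diag R'$. The resulting conjugate is $[X,Y']$ plus a smoothing operator with zero diagonal. Lemma \ref{lem:adX} $(iii)$ completes the proof.
\end{proof}

\section{Smoothing perturbations of scalars}
\label{secscalar}

We turn to $A=c+R$ with $R$ smoothing and $\la=\Tr R\ne0$. By scaling we may assume that $c\in\{0,1\}$. The two factors will now be built from operators with non--zero index or spectral flow.

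\subsection{Two lemmas and the two--torus}

\begin{lem}\label{lem:annihilation}
Let $a=\del_x+x$ on $\Sc(\R)$.

(i) If $R$ is smoothing and $\Tr(a^jR)=0$ for all $j\ge0$, then $R=[a,K]$ with $K$ smoothing.

(ii) Every complex sequence $(c_j)_{j\geq0}$ equals $(\Tr(a^jC))_{j\geq0}$ for some smoothing $C$ of rank at most one.
\end{lem}

\begin{proof}
$(i)$ On Weyl symbols, with $z=x+i\xi$, the operator $a^j$ corresponds to $z^j$ and $\ad_a$ to $2\del_{\bar z}$. The symbol $r$ of $R$ satisfies $\int z^jr=0$ for all $j$. Put $k=(2\pi z)^{-1}*r$, so that $2\del_{\bar z}k=r$. The moment conditions give $z^jk=(2\pi z)^{-1}*(z^jr)$, which is bounded. The derivatives of $r$ satisfy the same conditions, so $k$ is a Schwartz function.

$(ii)$ Let $(\phi_l)$ be the Hermite functions, so that $a\phi_l=\sqrt{2l}\,\phi_{l-1}$. Take $C=u\otimes w$ with
\[
 u=\sum_j\alpha_j\phi_{l_j},\qquad w=\sum_j\alpha_j\phi_{l_j-j},\qquad l_j-l_{j-1}>j.
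\]
Then $\langle w,a^ju\rangle$ is $\alpha_j^2(2^jl_j!/(l_j-j)!)^{1/2}$ plus terms which involve only indices smaller than $j$. We solve for $\alpha_j$ inductively. For $j\ge1$ we take $l_j$ so large that $|\alpha_j|\le l_j^{-j/5}$, which ensures that $u,w\in\Sc(\R)$.
\end{proof}

In the next lemma, $\E$ and $\E'$ are orthogonal summands of $\A$, each realised as the Schwartz functions on a countable union of lines. We assume that on each of them $\HH^r$ is the Sobolev space defined by $x$, $\del_x$ and a weight which is constant on each line.

\begin{lem}\label{lem:sylvester}
Let $Y,Y'$ be multiplication operators on $\E,\E'$. On each line let the multiplier be a constant, or $x$ plus a constant, and suppose that the ranges of the two multipliers are at distance at least $\tau$. Let $T,T'$ be operators on $\E,\E'$ which, together with their adjoints, map $\HH^r$ to $\HH^{r+1}$ for all $r\geq0$, and such that $\|T\|+\|T'\|<\tau$. Then for every smoothing $R:\E'\to\E$ there is a smoothing $K$ with
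\[
 (Y+T)K-K(Y'+T')=R.
\]
\end{lem}

\begin{proof}
On Hilbert--Schmidt operators, $K\mapsto YK-KY'$ has an inverse of norm at most $1/\tau$. A Neumann series thus gives a Hilbert--Schmidt solution. Regard its kernel as a function of the first variable $x$, with values in $L^2$. Then
\[
 K(x)=(R-TK)(x)\,\big(Y(x)-Y'-T'\big)^{-1}.
\]
The last factor has uniformly bounded derivatives of every order in $x$. By induction the kernel lies in $\HH^r\otimes L^2$ for all $r$. By symmetry it lies in $L^2\otimes\HH^r$ for all $r$, so $K$ is smoothing.
\end{proof}

\begin{prop}\label{prop:dimtwo}
If $n=2$ and $\theta$ is not integral, every element of $\C+\Psi^{-\infty}$ is a commutator in $\Psi^\Z$.
\end{prop}

\begin{proof}
On $p_i\A=\Sc(\R)$, with coordinate $x$, the operator $a=\del_x+x$ is an elliptic element of $p_i\Psi^1p_i$. Let $E=a^*(aa^*)^{-1}$, and let $P$ be the orthogonal projection onto $\ker a$. Then $aE=1$, $Ea=1-P$ and $aP=PE=0$. Hence $[a,E^{j+1}]=E^jP$, and $\Tr(a^lE^jP)$ is $1$ for $l=j$ and $0$ otherwise.

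Choose $T_i\in p_i\Psi^{-1}p_i$ with $T_i\sim\sum_j\Tr(a^jR_{ii})E^{j+1}$. The operator $[a,T_i]$ is smoothing, and $\Tr(a^j[a,T_i])=\Tr(a^jR_{ii})$ for all $j$. By Lemma \ref{lem:annihilation} $(i)$ we can modify $T_i$ by a smoothing operator so that $[a,T_i]=R_{ii}$. Put
\[
 Y=(cx+T_1)\oplus(cx+T_2+i\tau).
\]
For large $\tau$, Lemma \ref{lem:sylvester} gives a smoothing $K$ with $[K,Y]=R_{12}+R_{21}$. Then $c+R=[(a\oplus a)+K,Y]$.
\end{proof}

\subsection{Decomposition into channels}

For the rest of this section, $n\ge3$ and $\theta_{12}$ is irrational. Define $d$ by $n=2d+1$ or $n=2d+2$.

We recall the results of Rieffel \cite[Sections 3--7]{R2} that we need. A \emph{standard module} over $\A$ is a finitely generated projective module $\Sc(\R^p\times\Z^q)\otimes\C^f$, with $2p+q=n$. The $U_l$ act on it by time--frequency shifts, tensored with a unitary projective representation on $\C^f$. It has a Hermitian connection whose components form a basis of the real span of the operators $x_j$, $-i\del_{x_j}$ ($j\le p$) and $k_j$ ($j\le q$). Its trace is $f$ times the covolume of the lattice of shifts, and it is an integer if $p=0$. When $\theta$ is not rational, every finitely generated projective module is a direct sum of standard modules, and it is a direct summand of any such module with strictly larger trace.

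A summand of $\A$ can be identified unitarily with $e\A$ for a projection $e\in\A$. Its endomorphisms then lie in $e\A e$, and the components of a connection differ from the $e\delta_je$ by elements of $e\A e$. In particular $x_j$, $\del_{x_j}$ and $k_j$ are differential operators of order one.

\begin{lem}\label{lem:small}
There are standard modules $\E$ of arbitrarily small positive trace, of the form $\Sc(\R\times\R^d)$ if $n$ is even and $\Sc(\Z\times\R^d)$ if $n$ is odd. In the odd case the shift $V$ in the variable $k\in\Z$ is an endomorphism.
\end{lem}

\begin{proof}
Let $\theta'$ be the leading block of $\theta$ of size $2d+1$. The integer vectors $k$ with $\theta'k\in\Z^{2d+1}$ span a proper subspace. Add to $\theta'$ a large multiple of an integral antisymmetric matrix of rank $2d$ whose kernel lies outside this subspace. Then $\theta'$ has rank $2d$, and its kernel contains no non--zero rational vector. This kernel is spanned by the vector $w$ of signed Pfaffians of size $2d$ of $\theta'$. Hence $w\cdot\Z^{2d+1}$ is dense in $\R$.

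If $n$ is even, $|\mathrm{Pf}\,\theta|$ is the absolute value of the product of $w$ with the last column of $\theta$. Adding integers to this column and the corresponding row makes it small and non--zero. Then $\Sc(\R^{d+1})$ is a standard module of trace $|\mathrm{Pf}\,\theta|$.

If $n$ is odd, choose $u\in\Z^n$ with $|w\cdot u|$ small and non--zero. Let $\pi$ be the Schr\"odinger representation on $\Sc(\R^d)$ associated with the form $\theta$ on $\R^n/\ker\theta$. Let $U_l$ act by $V^{u\cdot l}\otimes\pi(l)$. This is a standard module of trace $|w\cdot u|$, and $V$ commutes with the action.
\end{proof}

By Rieffel's results we obtain an orthogonal decomposition
\[
 \A=\E_0\oplus\E_1\oplus\dots\oplus\E_l,\qquad \E_0=\E\otimes{\textstyle\bigwedge}\C^d,\qquad \E_1=p_1\A=\Sc(\Sigma_1),
\]
where $\E_2,\dots,\E_l$ are standard modules with $p\ge1$.

On $\E_0$, let $b_j=(x_j+\del_{x_j})/\sqrt2$ for the $d$ variables of $\R^d$. Let $\psi_j$ be the contractions on $\bigwedge\C^d$ and $\gamma$ the parity operator. Put
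\[
 S=\sum_j(b_j\psi_j^*+b_j^*\psi_j),\qquad \NN_j=b_j^*b_j+\psi_j^*\psi_j,\qquad \NN=\sum_j\NN_j .
\]
Then $S=S^*$, $S\gamma=-\gamma S$ and $S^2=\NN$. The $\NN_j$ commute with each other and with $S$ and $\gamma$. Write $\E_0=\V\oplus\E_0'$, where $\V=\ker\NN$. On $\V$ we have $\gamma=1$, and on $\E_0'$ we have $\NN\ge1$.

Each $\E_i$ now carries commuting differential operators with integer eigenvalues. On $\E_0$ these are the $\NN_j$. On the other summands they are the integer coordinates and the number operators of all real variables except the first one, which we call $x$. We call their joint eigenspaces \emph{channels}. The space $\V$ is one of them.

Using $k\mapsto2k^2+k$ and Cantor's pairing polynomial, choose on each $\E_i$ a polynomial $W$ in these operators. We require that $W$ take distinct positive integer values on all channels, and that it dominate the absolute values of the joint eigenvalues. Then $W\in\Psi^\Z$, and $\A$ is the space of rapidly decreasing sequences with entries in the channels.

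The channel where $W=j$ is a space $\Sc(C_j,\C^{m_j})$, with $m_j\le M_0$ for a constant $M_0$. Here $C_j=\R$, with coordinate $\zeta=x$, except for the channels of $\E_0$ when $n$ is odd. For these, Fourier series identify $C_j$ with the unit circle, and $V$ with multiplication by its complex coordinate $\zeta$. A smoothing operator on a sum of channels thus has a matrix valued diagonal.

\begin{lem}\label{lem:rank}
Let $R\ne0$ be smoothing. Let $M\ge1$ be arbitrary if $R$ has infinite rank, and let $M=1$ otherwise. There is a smoothing operator $R_0$ on $p_2\A$ with the following property: for every smoothing $C$ on $p_2\A$ of rank at most $M$, some $\G$--conjugate of $R$ has $(2,2)$ block $R_0+C$. If $R$ has finite rank, one can take $R_0=0$.
\end{lem}

\begin{proof}
If $R$ has infinite rank, it is not a scalar plus an operator of finite rank. We can then choose $u_1,\dots,u_M$ inductively so that the $u_i$ and $Ru_i$ are together linearly independent. Choose $w_i$ with $\langle w_i,u_j\rangle=0$ and $\langle w_i,Ru_j\rangle=\delta_{ij}$. By $(*)$ we may assume that all $u_i,w_i$ lie in $p_1\A$. If $R$ has finite rank, use $(*)$ to arrange that $R=R_{11}$, and then choose such a pair $u_1,w_1$ in $p_1\A$.

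Put $\alpha_i=R_{21}u_i$ and $\beta_i=R_{12}^tw_i$. For $y_i,f_i\in p_2\A$, conjugate first by $1+\sum y_i\otimes w_i$ and then by $1+\sum u_i\otimes f_i$. The first conjugation adds $\sum y_i\otimes\beta_i$ to $R_{22}$ and replaces $R_{21}u_i$ by $\alpha_i+y_i$. After the second, the $(2,2)$ block is
\[
 R_{22}-\sum_i\alpha_i\otimes\beta_i+\sum_i(\alpha_i+y_i)\otimes(\beta_i-f_i).
\]
Take $R_0=R_{22}-\sum\alpha_i\otimes\beta_i$.
\end{proof}

\subsection{Pairs with a defect of rank one}

Let $Y_0$ commute with $W$. We call a sum of channels \emph{regular} for $Y_0$ if $\Theta^{-1}Y_0\Theta=\zeta$ on it, for some $\Theta$ commuting with $W$ such that $\Theta$ and $\Theta^*$ are topological automorphisms of that sum. Conjugation by $\Theta$ preserves smoothing operators, ranks and traces.

When $n$ is even we also use the following elliptic operator on $\E_0$, where $x$ is the first variable of $\R\times\R^d$:
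\begin{equation}\label{dirac}
 \DD=\del_x+x\gamma+S,\quad \DD^*\DD=-\del_x^2+x^2+\NN-\gamma,\quad \DD\DD^*=\DD^*\DD+2\gamma .
\end{equation}
On $\V=\Sc(\R)$ it is the operator $a$ of Lemma \ref{lem:annihilation}. On $\E_0'$ it is invertible, with $\|\DD^{-1}\|\le1$. In particular $E=\DD^*(\DD\DD^*)^{-1}$ is a right inverse of order $-1$.

\begin{prop}\label{prop:pair}
There are $X_0,Y_0\in\Psi^\Z$ commuting with $W$, and a smoothing projection $P$ of rank one in $\V$, such that
\[
 [X_0,Y_0]=c+\la P .
\]
On $\E_i$ with $i\ge1$, we have $X_0=c\,\del_x$ and $Y_0=x$. On $\E_0$ the following holds.

(i) If $n$ is odd, $\E_0$ is regular for $Y_0$.

(ii) If $n$ is even, $X_0=\DD$ and $Y_0=cx+\la E$. If moreover $c=1$, then $\E_0'$ is regular for $Y_0$.
\end{prop}

\begin{proof}
Only $\E_0$ needs attention.

$(i)$ The square of $(k+\frac12)\gamma+S$ is $(k+\frac12)^2+\NN$, which is elliptic with scalar principal symbol. Hence the sign $F$ of $(k+\frac12)\gamma+S$ lies in $\Psi^0$. Put $F'=V^{-1}FV$, which is obtained from $F$ by replacing $k$ with $k+1$. Let $P$ be the projection onto the line $k=-1$ in $\V=\Sc(\Z)$, and set
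\[
 w=\tfrac12(1+F'F)+P.
\]
The principal symbol of $w$ is $1$. On $\V$ we have $w=1$ and $F'-F=2P$. On $\E_0'$ we have $F'w=wF$.

On a channel where $\NN=\mu^2\ge1$, the operator $F$ is given at the point $k$ by $\gamma\cos\phi_k+\mu^{-1}S\sin\phi_k$, where $\cot\phi_k=(k+\frac12)/\mu$. So $w(k)$ is $\cos\frac12(\phi_{k+1}-\phi_k)$ times a unitary. We have $|\phi_{k+1}-\phi_k|\le1$ and $\sum_k|\phi_{k+1}-\phi_k|=\pi$. Therefore all products of consecutive $w(k)$, and their inverses, are bounded uniformly over all channels. In particular $w$ is invertible in the corner of $\Psi^0$. Put
\[
 Y_0=Vw,\qquad X_0=Y_0^{-1}\big(ck+\tfrac\la2F\big).
\]
Then $[X_0,Y_0]=c+\frac\la2(w^{-1}F'w-F)=c+\la P$. Define $\Theta$ by $\Theta(0)=1$ and $\Theta(k+1)=w(k)\Theta(k)$. Then $Y_0\Theta=\Theta V$, so $\E_0$ is regular.

$(ii)$ We have $[\DD,x]=1$ and $[\DD,E]=P$, where $P$ is the orthogonal projection onto the line $\ker\DD\subset\V$. This gives the commutator identity.

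On $\E_0'$, the identity $\DD-it=e^{itx}\DD e^{-itx}$ shows that $\|(z-\DD)^{-1}\|\le2$ in the strip $|\Real z|\le\frac12$. By ellipticity the norms $\|\DD^ju\|$ define the topology of $\E_0'$. So the operators $\langle z\rangle(z-\DD)^{-1}$, for $z$ in the strip, are equicontinuous on $\E_0'$, and the same holds for their adjoints. For $\Real\mu<0$ we may therefore define, following Seeley \cite{Se},
\[
 \DD^\mu=\frac1{2\pi i}\int z^\mu(z-\DD)^{-1}dz,
\]
along a contour in the strip which surrounds the cut $i[0,\infty)$. The resolvent identity gives $\DD^\mu\DD^{\mu'}=\DD^{\mu+\mu'}$, and for $\mu=-1$ the integral is the inverse of $\DD$. The family thus extends to a group of automorphisms indexed by $\mu\in\C$. From $[(z-\DD)^{-1},x]=(z-\DD)^{-2}$ and an integration by parts, we get $[\DD^\mu,x]=\mu\DD^{\mu-1}$. Hence $\DD^\la x\DD^{-\la}=x+\la\DD^{-1}$, and we take $\Theta=\DD^\la$.
\end{proof}

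When $n$ is even and $c=0$, we use the following substitute for regularity. The proof combines a Wegner type estimate with the pseudospectral area argument of \cite{BKMS}.

\begin{lem}\label{lem:random}
Let $n$ be even and let $R_0$ be a smoothing operator on $\E_0'$. There is an invertible operator $\DD'$ on $\E_0'$, commuting with $W$, such that $\DD'-\DD$ is smoothing and
\[
 R_0+C=[\DD',K]
\]
for some smoothing operators $K$ and $C$, with $C$ of rank at most one.
\end{lem}

\begin{proof}
\emph{Step 1: a random perturbation.} Fix an orthonormal basis $(f_k)$ of joint eigenvectors of $|\DD|$ and $W$. Let $P_j$ be the spectral projection of $|\DD|$ for $[2^{j-L},2^{j+L}]$, where $L$ is a large constant. Its rank satisfies $n_j=O(2^{jn})$. Let $K_j$ be a random matrix whose $(k,l)$ entry is uniformly distributed in the unit disc if $f_k,f_l$ lie in the range of $P_j$ and in the same channel, and is zero otherwise. All entries of all $K_j$ are independent. Put
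\[
 D=\DD+\sum_{j\ge0}\e_jK_j,\qquad 0<\e_j\leq1,\qquad \sum_j\e_jn_j\le\tfrac14 .
\]
On each $\HH^r$ the perturbation has a bound which depends neither on the sample nor on $(\e_j)$. So there are constants $C_l$, depending only on $R_0$, with $\|D^lR_0\|+\|R_0D^l\|\le C_l$. The sequence $\rho_j=\inf_lC_l2^{-(j-1)l}$ decreases faster than every power of $2^{-j}$. We may thus fix $(\e_j)$ so that
\begin{equation}\label{epsilon}
 \e_j=O(2^{-jl})\quad\text{and}\quad\rho_j=O(\e_j^l)\qquad\text{for every }l .
\end{equation}
Then $D-\DD$ is smoothing. The operator $D$ has compact resolvent $\RR(z)=(z-D)^{-1}$, and no spectrum in $|z|<\frac34$.

\emph{Step 2: resolvent bounds.} Let $2^{j-2}<|z|<2^{j+1}$ and $(z-D)u=g$. Ellipticity gives
\[
 \|u\|_{\HH^1}\le C(2^j\|u\|+\|g\|),\qquad 2^j\|u\|_{\HH^{-1}}\le C(\|u\|+\|g\|),
\]
with $C$ independent of $L$. For large $L$ it follows that $\|u\|\le2\|P_ju\|+\|g\|$. The same holds for $D^*$, and therefore $\|\RR(z)\|\le4\|P_j\RR(z)P_j\|+3$.

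The matrix of $\RR(z)$ is block diagonal with respect to the channels. Consider an entry $\RR(z)_{kl}$ of $P_j\RR(z)P_j$ within one channel, as a function of $\eta=(K_j)_{lk}$ alone. By the rank one perturbation formula, it is either zero or of the form $(\text{const}-\e_j\eta)^{-1}$. So its modulus exceeds $t$ with probability at most $(\e_jt)^{-2}$. Using \eqref{epsilon} to absorb powers of $n_j$, we obtain for almost every such $z$
\begin{equation}\label{wegner}
 \mathbb P\big(\|\RR(z)\|>t\big)\le C\e_j^{-3}t^{-2}\qquad(t>0).
\end{equation}
Near a simple pole of $\RR$ with residue $\Pi$, the area of $\{\|\RR\|>t\}$ is asymptotic to $\pi\|\Pi\|^2t^{-2}$. Near a multiple pole, $t^2$ times this area tends to infinity. Integrate \eqref{wegner} over the annulus, then apply Fatou's lemma and Markov's inequality. Since $\sum4^j\e_j<\infty$, there is a sample for which all poles are simple and, for all $j$,
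\[
 \sum_{2^{j-1}\le|z|<2^j}\|\Pi_z\|^2+\int_{2^{j-1}\le|z|<2^j}\|\RR(z)\|\,d^2z\le C\e_j^{-4}.
\]
Here $\Pi_z$ is the spectral projection at an eigenvalue $z$. Fix this sample, and choose radii $r_j\in[2^{j-1},2^j)$ with $\int_{|z|=r_j}\|\RR(z)\|\,|dz|\le C\e_j^{-4}$.

\emph{Step 3: an eigenfunction expansion.} In each eigenspace of $D$ choose an orthonormal basis of eigenvectors of $W$. This gives vectors $u_\nu$ with eigenvalues $z_\nu$, and dual eigenvectors $w_\nu=\Pi_{z_\nu}^*u_\nu$ of $D^*$. Put $\eta_\nu=\e_j$ if $2^{j-1}\le|z_\nu|<2^j$. As $D^{-1}$ lies in a Schatten class, the number of $\nu$ with $|z_\nu|<2^j$ is polynomial in $2^j$. Hence $\sum\eta_\nu<\infty$. By ellipticity, every Sobolev norm of $u_\nu$ and $w_\nu$ is $O(\eta_\nu^{-3})$.

The spectral projection $\Pi^{(j)}$ for $|z|<r_j$ has norm $O(\e_j^{-4})$, and for $l\geq1$
\[
 \Pi^{(j)}-1=\frac1{2\pi i}\int_{|z|=r_j}z^{-l}\RR(z)D^l\,dz .
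\]
By \eqref{epsilon}, it follows that $\Pi^{(j)}R_0\Pi^{(j)}\to R_0$ in norm. Hence $R_0=\sum r_{\nu\nu'}u_\nu w_{\nu'}^*$ with $r_{\nu\nu'}=w_\nu^*R_0u_{\nu'}$. Inserting powers of $D$ on either side of $R_0$ and using \eqref{epsilon} again, we find that $r_{\nu\nu'}=O((\eta_\nu\eta_{\nu'})^l)$ for every $l$.

\emph{Step 4: separating the eigenvalues.} Enumerate the $\nu$ by increasing $|z_\nu|$, so that $\nu$ has $O(\eta_\nu^{-1})$ predecessors. Fix a small $\e>0$. By comparing areas, we can choose successively $z'_\nu$ within distance $\e\eta_\nu^7$ of $z_\nu$ and at distance at least $\e^2\eta_\nu^8$ from the previous choices. Put
\[
 \DD'=D+\sum_\nu(z_\nu'-z_\nu)u_\nu w_\nu^*.
\]
The sum is smoothing, commutes with $W$ and has small norm, so $\DD'$ is invertible. Choose square roots $s_\nu$ of the $r_{\nu\nu}$. The operators
\[
 C=-\sum_{\nu,\nu'}s_\nu s_{\nu'}\,u_\nu w_{\nu'}^*,\qquad
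 K=\sum_{\nu\ne\nu'}\frac{r_{\nu\nu'}-s_\nu s_{\nu'}}{z'_\nu-z'_{\nu'}}\,u_\nu w_{\nu'}^*
\]
are smoothing by the preceding estimates, and they have the required properties.
\end{proof}

\subsection{Absorbing the smoothing operator}

\begin{thm}\label{thm:scalar}
If $n\ge3$ and $\theta$ is not rational, every element of $\C+\Psi^{-\infty}$ is a commutator in $\Psi^\Z$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:generic} it suffices to treat $c+R$ with $c\in\{0,1\}$ and $\la=\Tr R\neq0$. Take $X_0,Y_0,P$ from Proposition \ref{prop:pair}. We group the channels into at most three blocks.

The \emph{regular block} is $\A$ if $n$ is odd. If $n$ is even, it is $\V^\perp$ when $c=1$ and $\E_0^\perp$ when $c=0$. On this block, diagonals are computed after conjugation by $\Theta$, which is the identity outside $\E_0$. The \emph{exceptional blocks} occur only for even $n$. They are $\V$ and, when $c=0$, also $\E_0'$.

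Suppose that $R$ has infinite rank, and apply Lemma \ref{lem:rank} with $M=M_0+2$. We choose $C$, block diagonal, so that $R_1=R_0+C-\la P$ has the following properties.
\begin{enumerate}
\item The diagonal of $R_1$ vanishes on the part of the regular block lying in $p_2\A$. By Lemma \ref{lem:factor}, any matrix valued Schwartz function on these channels is the diagonal of a smoothing operator of rank at most $M_0$, so this rank suffices.
\item If $\V$ is exceptional, the compression of $R_1$ to $\V$ is $[X_0,K]$ with $K$ smoothing. Rank one suffices, by Lemma \ref{lem:annihilation}.
\item If $\E_0'$ is exceptional, the compression of $R_1$ to $\E_0'$ is $[\DD',K]$ with $K$ smoothing. Rank one suffices, by Lemma \ref{lem:random}. In this case we replace the pair $X_0,Y_0$ on $\E_0'$ by $\DD',\la\DD'^{-1}$. This is a smoothing modification which preserves $[X_0,Y_0]$ and the commutation with $W$.
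\end{enumerate}
If $R$ has finite rank, take $R_0=0$ and $C=\la P$. Then $R_1=0$, and the three properties hold trivially with $\DD'=\DD$.

After a conjugation we thus have $R_{22}=\la P+R_1$. The three properties imply that $\Tr R_1=0$, so $\Tr R_{11}=0$. If $R_{11}\neq0$, split $\Sigma_1$ into two non--empty unions of lines, which is possible as $n\ge3$, and apply Proposition \ref{prop:diagonal} to $R_{11}$. This conjugation leaves $R_{22}$ unchanged and achieves $\diag R_{11}=0$.

Let $K_0$ be the sum of the operators $K$ in properties 2 and 3, and put
\[
 Y=Y_0+K_0+i\tau W,\qquad R'=c+R-[X_0,Y].
\]
The operator $R'$ is smoothing and independent of $\tau$. Its compressions to the exceptional blocks vanish, and so does its diagonal on the regular block.

On the regular block, $\Theta^{-1}Y\Theta$ is multiplication by $\zeta+i\tau j$ on the channel where $W=j$. For $\tau\ge3$ we can divide kernels as in Lemma \ref{lem:adX} $(iii)$, so the compression of $R'$ to this block is a commutator of a smoothing operator with $Y$. On an exceptional block, $Y$ is $cx+i\tau W$ plus an operator of order $-1$ which does not depend on $\tau$. For large $\tau$, Lemma \ref{lem:sylvester} therefore handles the components of $R'$ between different blocks. Altogether $R'=[K',Y]$ with $K'$ smoothing, and $c+R=[X_0+K',Y]$.
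\end{proof}

\section{Classification of commutators and traces}
\label{secmain}

\subsection{Main classification result}

\begin{thm}\label{mainthm}
Let $n\ge2$, let $\theta$ be non--integral, and let $m$ be a complex number.
\begin{enumerate}
\item If $m\notin\Z$, an operator $A\in\Psi^{m+\Z}$ equals $[B,C]$ for some $B\in\Psi^\Z$ and $C\in\Psi^{m+\Z}$ if and only if $\TR A=0$.
\item If $\theta$ has an irrational entry, or if $n=2$, an operator $A\in\Psi^\Z$ equals $[B,C]$ for some $B,C\in\Psi^\Z$ if and only if $\Res A=0$.
\item If $\theta$ is rational and $n\ge3$, the equivalence in item 2 holds for every $A\in\Psi^\Z$ which is not the sum of a scalar and a smoothing operator of non--zero trace.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions are necessary, since $\Tm$ vanishes on commutators. If $m\notin\Z$, the only elements of $\C+\Psi^{-\infty}$ in $\Psi^{m+\Z}$ are the smoothing operators, and on these $\TR=\Tr$. Items 1 and 3 therefore follow from Theorem \ref{thm:generic}. Item 2 follows from that theorem together with Proposition \ref{prop:dimtwo} and Theorem \ref{thm:scalar}.
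\end{proof}

\begin{cor}\label{maincor}
Let $\theta$ be non--integral and let $S$ be any linear subspace of $\Psi^{m+\Z}$.
\begin{enumerate}
\item If $m\notin\Z$, the traces on $S$ are the multiples of $\TR|_S$.
\item If $m\in\Z$, the traces on $S$ are the multiples of $\Res|_S$. When $\theta$ is rational and $n\ge3$, we assume here that $S\cap\ker\Res\not\subset\C+\Psi^{-\infty}$.
\end{enumerate}
In particular both statements hold for $S=\Psi^m$, with no assumption that the trace be exotic or continuous.
\end{cor}

\begin{proof}
A trace vanishes on $S\cap\ker\Tm$ by Theorem \ref{mainthm}. In the rational case we also use that a vector space is spanned by the complement of any proper subspace.
\end{proof}

\begin{rk}
Taking $S=\C A$ shows that the corollary gives back items 1 and 2 of the theorem. The corollary also shows that leading symbol forms are not traces in the sense of Definition \ref{def:trace}, unless they are multiples of the residue. Nor is $\Tr$ a trace on $\Psi^m$ for integers $m<-n$. These functionals, which appear in \cite[Theorem 6.6]{LNP}, are traces once the orders of the two factors of a commutator are restricted, as in \cite{LN}. We do not consider that variant here.
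\end{rk}

\subsection{The rational and commutative cases}

Two questions are left open. The first is whether $c+R$ is a commutator when $\theta$ is rational, $n\ge3$ and $\Tr R\ne0$. Our construction needs projective modules of small trace, and these are not available for rational $\theta$. The second is whether Theorem \ref{mainthm} holds for scalar operators on the commutative torus. There the algebra $\A$ has no non--trivial projection, so the operator $X$ cannot be formed.

\end{document}
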